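\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Jb}{\overline{J}}

\begin{document}
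\title{Endoscopic decompositions for Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the endoscopic decomposition of Maulik and Shen from Higgs bundles to one-dimensional sheaves on an arbitrary quasi-projective Calabi--Yau threefold. The Gopakumar--Vafa complex, twisted by a character of finite order of the fundamental group, is identified with an isotypic part of the Gopakumar--Vafa complex of the associated cyclic cover. The isomorphism holds Zariski locally on the Chow variety, with no condition on the curves or on the singularities of the moduli space. It is global for all local curves and for a class of nonsingular moduli spaces containing the Hitchin systems.

The proof embeds a neighborhood of any curve in an affine line bundle over an open subset of one fixed toric surface, for which a support theorem holds.
\end{abstract}

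\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
All varieties are over $\BC$, and constructible sheaves are taken in the analytic topology. Let $C$ be a nonsingular projective curve of genus $g\geq 2$. Let $h:\CM_{n,L}\to\CA$ be the Hitchin fibration for stable $\mathrm{SL}_n$-Higgs bundles whose determinant $L$ has degree prime to $n$. An element $\gamma\in\Gamma=\Pic^0(C)[n]$ acts by tensor product. Write $h_\gamma:\CM_\gamma\to\CA$ for the restriction of $h$ to its fixed locus, $2d_\gamma$ for the codimension of this locus, and $\kappa$ for the character of $\Gamma$ attached to $\gamma$ by the Weil pairing.

\begin{thm}[Maulik--Shen {\cite[Theorem 0.3]{MS1}}]\label{thmMS}
There is an isomorphism
\[
(Rh_*\BC)_\kappa\simeq (Rh_{\gamma*}\BC)_\kappa[-2d_\gamma]\in D^b_c(\CA).
\]
\end{thm}

This is the sheaf-theoretic form of the topological mirror symmetry of Hausel and Thaddeus \cite{HT}. A Higgs bundle may be viewed as a one-dimensional sheaf on the Calabi--Yau threefold $T^*C\times\BA^1$, and $\kappa$ as a character of the fundamental group of this threefold. We show that Theorem \ref{thmMS} is a case of a statement about \emph{all} Calabi--Yau threefolds. In this generality there is no base curve and no reductive group. The curves need not be reduced or planar, and the moduli spaces need not be reduced.

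\subsection{Gopakumar--Vafa complexes}
Let $X$ be a nonsingular quasi-projective threefold with a nowhere vanishing regular $3$-form $\Omega$ and an ample line bundle $A$. Fix coprime integers $r>0$ and $\chi\neq0$. Let $M$ be the moduli scheme of stable one-dimensional sheaves on $X$ with proper support, $A$-degree $r$, and Euler characteristic $\chi$. Taking the support cycle defines a proper map
\[
h:M\to B
\]
onto a closed subset $B$ of the Chow variety of compact $1$-cycles.

The scheme $M$ has a canonical d-critical structure \cite{PTVV,BD,BBJ,J}. An \emph{orientation} is a square root of $K^{\mathrm{vir}}=\det \RHom(\BF,\BF)$ on $M_{\mathrm{red}}$, where $\BF$ is a universal sheaf. It determines a perverse sheaf of vanishing cycles $\phi_M$ \cite{BBDJS}. Following the idea of Maulik and Toda \cite{MT}, we call an orientation \emph{Calabi--Yau} if its underlying line bundle is trivial on the reduced fibers of $h$. Two such orientations differ by a $\BZ/2$-torsor which is trivial on the fibers. They are therefore isomorphic over an analytic neighborhood of any point of $B$. The resulting complex $Rh_*\phi_M$, which is well defined locally on $B$, is the one used in \cite{MT} to define Gopakumar--Vafa invariants.

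\subsection{Endoscopic decompositions}
Let $\kappa:\pi_1(X)\to\BC^*$ be a character of finite order $m\geq2$. It defines a torsion line bundle $\gamma$ and an \'etale cover $\pi:X'\to X$ with group $G=\mu_m$. It also defines a rank one local system $\CL_\kappa$ on $M$; see Section \ref{secL}. For Higgs bundles, $\CL_\kappa$ is pulled back from the Picard variety by the determinant.

Let $M'$ be the moduli scheme attached to $(X',\pi^*A,r,\chi)$. The fixed subscheme of $-\otimes\gamma$ on $M$ is the free quotient
\[
M_\gamma=M'/G,\qquad h_\gamma=h|_{M_\gamma}:M_\gamma\to B.
\]
It inherits a d-critical structure from $M'$. We call an orientation of $M_\gamma$ Calabi--Yau if its pullback to $M'$ is. Our main result is the following.

\begin{thm}\label{main}
Every finite subset of $B$ has a Zariski open neighborhood $U$ over which $M$ and $M_\gamma$ have Calabi--Yau orientations satisfying
\begin{equation}\label{maineq}
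Rh_*(\phi_M\otimes\CL_\kappa)\simeq Rh_{\gamma*}(\phi_{M_\gamma}\otimes\CL_\kappa)\in D^b_c(U).
\end{equation}
\end{thm}

The pullback of $\CL_\kappa$ to $M'$ is trivial. So the right-hand side is an isotypic part, for the action of $G$, of the untwisted Gopakumar--Vafa complex of $X'$ pushed forward to $B$. The theorem applies to projective threefolds, such as the free quotients of the quintic. It also applies to the canonical bundle of any nonsingular quasi-projective surface with a cyclic \'etale cover.

In two situations we obtain an isomorphism over all of $B$.

\begin{thm}\label{global}
\leavevmode
\begin{enumerate}
\item[(a)] Assume that $M$ is nonsingular, that the fibers of $h$ are connected, and that $K_M$ is trivial on them. Assume that the general sheaf in each component of $M'$ is a line bundle on a nonsingular curve which $\pi$ maps birationally onto its image. Then there is a rank one local system $\varepsilon$ on $M_\gamma$ with monodromy in $\{\pm1\}$ such that
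\[
Rh_*\CL_\kappa[\dim M]\simeq Rh_{\gamma*}(\CL_\kappa\otimes\varepsilon)[\dim M_\gamma]\in D^b_c(B).
\]
The shifts are taken on each connected component.
\item[(b)] Let $X$ be the total space of any rank $2$ bundle on $C$ with determinant $K_C$, with its standard $3$-form, and let $A$ be pulled back from a line bundle of degree $1$ on $C$. Then Theorem \ref{main} holds with $U=B$.
\end{enumerate}
\end{thm}

For $X=T^*C\times\BA^1$ the sign $\varepsilon$ is trivial, and (a) gives Theorem \ref{thmMS}; see Section \ref{secHiggs}. We do not prove that one can always take $U=B$ (Question \ref{Q}). We also do not claim that our isomorphisms are canonical, whereas that of \cite{MS1} is canonical up to a scalar.

\subsection{Topological mirror symmetry}
Summing over characters gives a local Hausel--Thaddeus identity for threefolds.

\begin{cor}\label{mirror}
Let $\Gamma$ be a nontrivial finite group of characters of $\pi_1(X)$. Over an analytic neighborhood of any point of $B$, the local systems $\CL_\kappa$ with $\kappa\in\Gamma$ define an \'etale Galois cover $\check M\to M$. For the induced map $\check h$ to $B$ and suitable Calabi--Yau orientations,
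\[
R\check h_*\phi_{\check M}\simeq\bigoplus_{\kappa\in\Gamma}Rh_{\gamma*}(\phi_{M_\gamma}\otimes\CL_\kappa).
\]
\end{cor}

Here $\gamma$ is the line bundle of $\kappa$, and $\phi_{\check M}$ is the pullback of $\phi_M$. For Higgs bundles one has $\check M=\CM_{n,L}\times T^*\Pic^0(C)\times\BA^1$, and the summands on the right correspond to the sectors of the $\mathrm{PGL}_n$ moduli stack.

\subsection{Idea of the proof}
We first prove the decomposition for one toric surface $S$, which depends only on $m$. Its canonical bundle is negative. Ng\^o's support theorem then reduces the statement to a calculation for nodal curves.

Next we choose a general rational map $p:X\dashrightarrow S$ under which a fixed cover of $S$ pulls back to $X'$. Near a given curve $p$ is smooth, and $\Omega$ gives its fibers a translation structure. This embeds an analytic neighborhood of the curve in a torsor under $K_S$. It follows that $M$ is locally the critical locus of a holomorphic function on the moduli space of sheaves on $S$. This function depends only on the support of the sheaf, so we can apply vanishing cycles to the decomposition for $S$.

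The function is transcendental and depends on choices. A topological triviality lemma lets us compare its vanishing cycles with $\phi_M$ and glue the resulting isomorphisms.

\subsection{Relation to other work}
The Hausel--Thaddeus conjecture was first proved by Groechenig, Wyss, and Ziegler \cite{GWZ}; see also \cite{LW}. Theorem \ref{thmMS} has been extended to intersection cohomology for twists of large degree \cite{MS2}, and to motives \cite{HPL}. These results concern Higgs bundles. Two neighboring topics have recently been developed for more general surfaces, namely $\chi$-independence \cite{DHKSV} and the Dolbeault Langlands conjecture \cite{Toda}. We know of no earlier endoscopic decomposition for general threefolds.

The plan of deducing an endoscopic decomposition from a more positive one by vanishing cycles is that of \cite{MS1}. Section \ref{sec2} follows the support arguments of \cite{Ngo,CL,dC,MS3}. The nodal calculation of Section \ref{sec3} is a form of those of Ng\^o \cite{Ngo} and Yun \cite{Yun}. For local curves, the description of $M$ as a critical locus by means of an affine bundle over a surface is due to Kinjo and Masuda \cite{KM}, and Kinjo and Koseki \cite{KK} applied it to $\chi$-independence. Theorem \ref{global}(b) is a direct combination of that description with \cite{MS1}. Our potential is an Abel--Jacobi integral as in Clemens \cite{Cl}, and Pardon \cite{P} uses analytic neighborhoods of curves to reduce statements about all threefolds to special ones. The main new step here is the reduction of an arbitrary $X$ to the surface $S$ in Section \ref{sec4}.

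\section{Moduli spaces of one-dimensional sheaves}

\subsection{Cyclic covers}
Since $\gcd(r,\chi)=1$, semistable sheaves are stable and a universal sheaf exists. If $F'$ is stable on $X'$, then $\pi^*\pi_*F'=\bigoplus_{\sigma\in G}\sigma^*F'$ is semistable, so $\pi_*F'$ is stable. The converse is clear. A $\pi_*\CO_{X'}$-module structure on a sheaf $F$ is an isomorphism $F\otimes\gamma\simeq F$ whose $m$-th power is the identity. Stable sheaves are simple, so these structures form a $G$-torsor over the fixed subscheme. This proves $M_\gamma=M'/G$. The same holds for surfaces.

\subsection{The local system $\CL_\kappa$}\label{secL}
Identify $\BQ/\BZ$ with the group of roots of unity. The reduced cohomology of $BG$ with coefficients in $\BQ/\BZ$ lies in odd degrees. Hence the tautological class in $H^1(BG,\BQ/\BZ)$ lifts to a class $a\in K^1(BG,\BQ/\BZ)$ in topological $K$-theory. We fix a lift.

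Let $Y$ be a nonsingular quasi-projective variety with a $G$-torsor, of character $\kappa$. Let $\BF$ be a flat family of sheaves on $Y$ with support proper over a base $T$. To a loop $\ell:S^1\to T$ we assign the index
\[
\mathrm{pr}_{!}\big(\ell^*[\BF]\cdot a\big)\in K^1(S^1,\BQ/\BZ)=\BQ/\BZ,
\]
where $\mathrm{pr}_!$ is the Gysin map along $Y$. This is the monodromy of a rank one local system $\CL_\kappa$ of finite order on $T$. It is unchanged if $\BF$ is twisted by a line bundle on $T$. We use the following properties.
\begin{enumerate}
\item[(L1)] It is multiplicative in short exact sequences. It is trivial if the family is constant, or if the torsor is trivial.
\item[(L2)] For the family of skyscraper sheaves $\CO_y$, $y\in Y$, it equals $\kappa$.
\item[(L3)] It is preserved by direct image along a morphism which is compatible with the torsors and finite on the supports.
\end{enumerate}
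The first two are immediate. The third is the projection formula together with the Riemann--Roch theorem in topological $K$-theory \cite{BFM}.

In particular, let $F$ be a rank one torsion-free sheaf on an integral curve $Z\subset Y$. By (L1) and (L2),
\begin{equation}\label{abel}
\text{the Abel map } z\mapsto F\otimes I_z\text{ pulls }\CL_\kappa\text{ back to }\kappa^{-1}
\end{equation}
on the open subset of $Z$ where $F$ is invertible.

A compact curve has a neighborhood which retracts onto it, and there $K^1(-,\BQ/\BZ)=H^1(-,\BQ/\BZ)$. So over a small analytic neighborhood of a point of $B$, the local system $\CL_\kappa$ is independent of $a$ and multiplicative in $\kappa$. Corollary \ref{mirror} follows from this, from Theorem \ref{main}, and from the local uniqueness of Calabi--Yau orientations of $M$.

\subsection{A model surface}\label{secmodel}
Put $k=3m-2\geq4$ and
\[
S'=\{(s_0,s_1,t)\in\BC^3:\ \text{at most one coordinate vanishes}\}/\BC^*,
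\]
where $\BC^*$ acts with weights $(1,1,k)$. Let $\zeta\in G$ act by $(s_0,\zeta s_1,\zeta^{-1}t)$. This action is free. We write
\[
\pi:S'\to S=S'/G
\]
for the quotient, $\kappa$ for its character, and $A$ for $\CO(1)$ on either surface. The form $dt\wedge(s_0ds_1-s_1ds_0)$ is $G$-invariant, so both surfaces have canonical bundle $A^{-3m}$.

Equivalently, let $\Delta\subset\BP^1$ be a union of three free $G$-orbits. Then $S'$ is the total space of $K_{\BP^1}(\Delta)$ with the origins of the fibers over $0$ and $\infty$ removed. Compact curves in $S'$ are the spectral curves which avoid these two points. Compact curves of degree $r$ in $S$ correspond to the $G$-invariant ones of degree $mr$.

Let $\Sigma$ be $S$ or $S'$. A compact curve $Z\subset\Sigma$ of degree $r$ has $Z^2=kr^2$ on $S'$ and $Z^2=kmr^2$ on $S$. These curves form an open subset $B_\Sigma$ of an affine space. By Riemann--Roch and adjunction, its dimension and the arithmetic genus of the curves are
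\[
\dim B_\Sigma=\tfrac12(Z^2+3mr),\qquad d_\Sigma=1+\tfrac12(Z^2-3mr).
\]
The first formula shows that non-integral curves have codimension at least $2$. The general curve is nonsingular by Bertini's theorem.

Let $M_\Sigma$ be the moduli space of stable sheaves with invariants $(r,\chi)$. The support map $h_\Sigma:M_\Sigma\to B_\Sigma$ is projective. Stability gives
\[
\Ext^2(F,F)=\Hom(F,F\otimes K_\Sigma)^\vee=0,
\]
so $M_\Sigma$ is nonsingular of dimension $Z^2+1=\dim B_\Sigma+d_\Sigma$. We put $M_{S,\gamma}=M_{S'}/G$ and $h_{S,\gamma}=h_S|_{M_{S,\gamma}}$. Pushforward of cycles is a finite map $q:B_{S'}\to B_S$, whose image we denote by $B_{S,\gamma}$.

\section{A support theorem for the model surface}\label{sec2}

\subsection{Supports}
By the decomposition theorem \cite{BBD}, the complexes in this section are sums of shifts of simple perverse sheaves. The supports of these summands are called the \emph{supports} of the complex. We use the following form of Ng\^o's theorem.

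\begin{thm}[{\cite[Propositions 7.2.2 and 7.2.3]{Ngo}}]\label{ngo}
Let $h:N\to T$ be a projective morphism of nonsingular varieties with fibers of dimension $d=\dim N-\dim T$. Let $P\to T$ be a smooth commutative group scheme of relative dimension $d$, with connected fibers and polarizable Tate module. Assume that $P$ acts on $N$ over $T$ with affine stabilizers. Let $\mathcal F$ be an isotypic component of $Rh_*\BC$ for a finite abelian group which acts over $T$ and commutes with $P$.

If $W$ is a support of $\mathcal F$, then $\operatorname{codim}W\leq d-a_W$, where $a_W$ is the dimension of the abelian part of $P$ at a general point of $W$. If equality holds, then on some open set meeting $W$ the sheaf $\mathcal H^{2d}(\mathcal F)$ has a nonzero direct summand supported on $W$.
\end{thm}

\subsection{Dimensions of fibers}

\begin{lem}\label{dim}
The fibers of $h_\Sigma$ have dimension $d_\Sigma$, and $K_{M_\Sigma}$ is pulled back from $B_\Sigma$.
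\end{lem}

\begin{proof}
We use the argument of Laumon and Ginzburg \cite{La,Gi}. We treat $S$; for $S'$ one omits the group action.

A point of $M_S$ is a $G$-equivariant Higgs bundle $\theta:E\to E\otimes K_{\BP^1}(\Delta)$ of rank $n=mr$, with $\theta$ invertible at $0$ and $\infty$. Hence $E_0$ and $E_\infty$ are multiples of the regular representation. Consider the stack of all equivariant Higgs bundles for which $E$ has this property. By scaling $\theta$ to zero and semicontinuity, it suffices to show that its nilpotent locus has dimension at most $d_S-1$.

Let $\mathfrak B$ be the smooth stack of such bundles $E$ with invariant full flags along $\Delta$. The form $dz/z$ gives an equivariant isomorphism $K_{\BP^1}\simeq\CO(-0-\infty)$. So Serre duality yields
\[
2\chi(\mathcal End\,E)^G=\dim\operatorname{End}(E_0)^G+\dim\operatorname{End}(E_\infty)^G=2mr^2.
\]
Therefore $\dim\mathfrak B=\frac32n(n-1)-mr^2=d_S-1$.

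For nilpotent $\theta$, choose flags which refine the filtration of $E$ by the subbundles $\ker\theta^i$. Then $\theta$ is a cotangent vector of $\mathfrak B$. Stratify the resulting subset of $T^*\mathfrak B$ by smooth pieces over which the filtration varies in a flat family. As $\theta$ lowers the filtration, it pairs to zero with every deformation preserving the filtration. Thus the Liouville form vanishes on the strata, and they have dimension at most $\dim\mathfrak B$. This proves the first claim.

Line bundles are dense in the compactified Jacobian of an integral planar curve \cite{AIK}. With the first claim, this shows that the locus of line bundles on integral curves has complement of codimension at least $2$ in $M_\Sigma$. This locus is a torsor under a smooth group scheme over an open subset of $B_\Sigma$. The second claim follows.
\end{proof}

\subsection{The support theorem}

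\begin{prop}\label{supp}
Let $\CL$ be a rank one local system of finite order on $M_\Sigma$, and let $W$ be a support of $Rh_{\Sigma*}\CL$. Then the general curve in $W$ is integral. Near it, $R^{2d_\Sigma}h_{\Sigma*}\CL$ has a nonzero direct summand supported on $W$.
\end{prop}

\begin{proof}
Let $P\to B_\Sigma$ be the identity component of the relative Picard scheme. It acts on $M_\Sigma$ with affine stabilizers, and its Tate module is polarizable; see \cite[Section 3]{dC} and \cite[Section 2]{MS3}.

Let $e$ be the order of $\CL$ and $N\to M_\Sigma$ the associated $\mu_e$-torsor. Let $P$ act through its $e$-th power map. The pullback of $N$ under this action is trivial on the fibers of the projection $P\times_{B_\Sigma}M_\Sigma\to M_\Sigma$. These fibers are connected and the projection is smooth. So the action lifts uniquely to $N$, where it commutes with $\mu_e$. Theorem \ref{ngo} now applies to $Rh_{\Sigma*}\CL$.

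Write the general curve in $W$ as $\sum_{i=1}^c m_iZ_i$, with $Z_i$ integral of degree $r_i$ and geometric genus $g_i$. Then $a_W=\sum g_i$, and Theorem \ref{ngo} gives
\[
\dim W\geq 3mr-1+\sum g_i.
\]
At a general member of a family of integral curves of constant geometric genus, the tangent space embeds in the sections of the normal sheaf of the normalization modulo torsion \cite[Section 3B]{HM}. For $Z_i$ this line bundle has degree at most $2g_i-2+3mr_i$. Hence
\[
\dim W\leq\sum(3mr_i+g_i-1).
\]
Together these give $3m(r-\sum r_i)+c-1\leq0$. So $c=m_1=1$, and equality holds in Theorem \ref{ngo}.
\end{proof}

The fibers over integral curves are irreducible \cite{AIK}. Taking $\CL$ trivial, we conclude that
\begin{equation}\label{full}
\text{the only support of } Rh_{S'*}\BC \text{ is } B_{S'}.
\end{equation}

\section{The endoscopic decomposition for the model surface}\label{sec3}

\subsection{Statement}
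Put $\delta=d_S-d_{S'}$, so that $\dim M_S-\dim M_{S,\gamma}=2\delta$.

\begin{thm}\label{model}
There is a $G$-equivariant rank one local system on $B_{S'}$ with trivial square such that the induced local system $\varepsilon_S$ on $M_{S,\gamma}$ satisfies
\[
c_S:Rh_{S*}\CL_\kappa\xrightarrow{\ \simeq\ }Rh_{S,\gamma*}(\CL_\kappa\otimes\varepsilon_S)[-2\delta]\in D^b_c(B_S).
\]
\end{thm}

We first compare the two sides at a general point of $B_{S,\gamma}$.

\subsection{Nodal curves}

\begin{lem}\label{nodal}
For general $Z'\in B_{S'}$, the curve $Z=\pi(Z')$ is nodal with normalization $Z'$.
\end{lem}

\begin{proof}
The curve $Z'$ is nonsingular, and no two of its points over $0$ or $\infty$ lie in the same orbit. Elsewhere, distinct points of an orbit lie in distinct fibers over $\BP^1$. Consider the condition that $Z'$ contain three given points of such an orbit, and the condition that it contain two given points with conjugate tangent lines. Forms of degree $k\geq4$ on $\BP^1$ separate subschemes of length $4$, so each condition has codimension $3$. The orbits form a surface. Hence neither occurs for general $Z'$.
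\end{proof}

The curve $Z$ has $\delta$ nodes. The two branches of a node are points $x$ and $\sigma x$ of $Z'$, with $1\neq\sigma\in G$. We call $\sigma$ the \emph{type} of the branch $x$. A path from $x$ to $\sigma x$ in $Z'$ maps to a loop in $Z$ on which $\kappa$ takes the value $\sigma^{\pm1}\neq1$.

We index Picard varieties and compactified Jacobians by the Euler characteristic. The fibers of $h_S$ and $h_{S,\gamma}$ over $Z$ are $\Jb^{\chi}(Z)$ and $\Pic^\chi(Z')$. By \cite{OS}, the normalization $\rho:\BP\to\Jb^\chi(Z)$ is a fiber product of $\delta$ bundles of projective lines,
\[
\mathrm{pr}:\BP\to\Pic^{\chi+\delta}(Z').
\]
A point of $\BP$ is a line bundle $\CN$ with a rank one quotient of $\CN_x\oplus\CN_{\sigma x}$ for each node. Its image under $\rho$ is the corresponding subsheaf of $\pi_*\CN$. Choosing a branch at each node lifts the inclusion $\Pic^\chi(Z')\subset\Jb^\chi(Z)$ to a section of $\mathrm{pr}$.

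By (L1) and (L3), $\CL_\kappa$ is trivial on $\Pic^\chi(Z')$, and hence on $\BP$. We obtain two lines
\[
\CK=H^0(\BP,\rho^*\CL_\kappa),\qquad \CK_\gamma=H^0(\Pic^\chi(Z'),\CL_\kappa).
\]

\begin{lem}\label{fiber}
The map $\mathrm{pr}_*\rho^*$ is an isomorphism
\[
H^i(\Jb^\chi(Z),\CL_\kappa)\xrightarrow{\ \simeq\ }\textstyle\bigwedge^{i-2\delta}H^1(Z',\BC)\otimes\CK.
\]
\end{lem}

\begin{proof}
We normalize one node at a time. Let $Z_1\to Z$ be the normalization of a node with branches $x,y$. There is a $\BP^1$-bundle $\mathrm{pr}_1:\BP_1\to\Jb^{\chi+1}(Z_1)$ and a finite map $\rho_1:\BP_1\to\Jb^\chi(Z)$. This map glues two disjoint sections, each of which maps isomorphically onto $\Jb^\chi(Z_1)$. We get a long exact sequence
\[
\cdots\to H^i(\Jb^\chi(Z),\CL_\kappa)\to H^i(\BP_1,\rho_1^*\CL_\kappa)\xrightarrow{\ i_x^*-i_y^*\ }H^i(\Jb^\chi(Z_1),\CL_\kappa)\to\cdots.
\]
The local system $\rho_1^*\CL_\kappa$ is a pullback under $\mathrm{pr}_1$, and the kernel of $\mathrm{pr}_{1*}$ is the image of $\mathrm{pr}_1^*$.

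The maps $\mathrm{pr}_1i_x$ and $\mathrm{pr}_1i_y$ are the isomorphisms $\CN\mapsto\CN(x)$ and $\CN\mapsto\CN(y)$. They are homotopic through $\CN\mapsto\CN(x+y-z)$, with $z$ moving on a path in the smooth locus of $Z_1$. So on the image of $\mathrm{pr}_1^*$, the maps $i_x^*$ and $i_y^*$ are isomorphisms which differ by a scalar. This scalar is the monodromy of $\CL_\kappa$ along the image, under an Abel map of $Z$, of the loop traced by $z$. It is not $1$, by (\ref{abel}). Hence $i_x^*-i_y^*$ is an isomorphism on the image of $\mathrm{pr}_1^*$, and $\mathrm{pr}_{1*}\rho_1^*$ is an isomorphism.

The local system obtained on $\Jb^{\chi+1}(Z_1)$ is a translate of $\CL_\kappa$, so the argument can be repeated. The composite of these maps is $\mathrm{pr}_*\rho^*$.
\end{proof}

This isomorphism involves no choices. So it is an isomorphism of local systems on a dense open subset of $B_{S,\gamma}$. On that subset we also have
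\begin{equation}\label{rhs}
R^ih_{S,\gamma*}\CL_\kappa=\textstyle\bigwedge^iH^1(Z',\BC)\otimes\CK_\gamma.
\end{equation}

\subsection{The sign}

\begin{lem}\label{sign}
The pullbacks under $q$ of $\CK_\gamma$ and of $\CK\otimes\CK_\gamma^{-1}$ extend to $G$-equivariant local systems on $B_{S'}$. The second has trivial square.
\end{lem}

\begin{proof}
The local system $\CL_\kappa$ is trivial on $M_{S'}$. So $\CK_\gamma$ is given by a character of $G$.

A choice of branches gives an isomorphism $\CK\to\CK_\gamma$ by restriction. As in Lemma \ref{fiber}, replacing a branch of type $\sigma$ by the other branch multiplies it by $\sigma^{\pm1}$. Fix one element of each pair $\{\sigma,\sigma^{-1}\}$ with $\sigma^2\neq1$. This selects a branch at every node whose type does not have order $2$. If $m$ is odd, $\CK\otimes\CK_\gamma^{-1}$ is therefore trivial.

Let $m$ be even, and let $\tau\in G$ have order $2$. Then $\CK\otimes\CK_\gamma^{-1}$ is the tensor product, over the points of $(Z'\cap\tau Z')/\tau$, of the stalks of the sign local system of $S'\to S'/\tau$. This expression is pulled back from a symmetric power of $S'/\tau$. It defines an equivariant local system wherever $Z'$ and $\tau Z'$ have no common component. The remaining curves are non-integral or $\tau$-invariant. They have codimension at least $2$ in the nonsingular variety $B_{S'}$, so the local system extends.
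\end{proof}

We define $\varepsilon_S$ by the extension of $\CK\otimes\CK_\gamma^{-1}$.

\subsection{Proof of Theorem \ref{model}}
Up to shift, the right-hand side is a summand of $q_*$ applied to a twist of $Rh_{S'*}\BC$ by a rank one local system. By (\ref{full}), its only support is $B_{S,\gamma}$.

Let $Z\in B_S$ be integral. The stalk of $R^{2d_S}h_{S*}\CL_\kappa$ at $Z$ has dimension $1$ if $\CL_\kappa$ is trivial on $\Pic^\chi(Z)$, and is zero otherwise. In the first case, (\ref{abel}) shows that $\pi$ splits over the smooth locus of $Z$. Hence $Z\in B_{S,\gamma}$. By Proposition \ref{supp}, the general point of every support of the left-hand side lies in the integral locus $B^{\mathrm{int}}_{S,\gamma}$ of $B_{S,\gamma}$.

Over $B^{\mathrm{int}}_{S,\gamma}$ the fibers of the finite map $q$ are free $G$-orbits. So this locus is a connected topological manifold, and $\CK$ extends to it by Lemma \ref{sign}. By Lemma \ref{fiber} and the decomposition theorem, the extension is a summand of $R^{2d_S}h_{S*}\CL_\kappa$ there. It is the whole sheaf, since the stalks have dimension at most $1$. Proposition \ref{supp} now shows that $B_{S,\gamma}$ is the only support of the left-hand side.

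Both sides are thus determined by their cohomology local systems on a dense open subset of $B_{S,\gamma}$. These agree by Lemma \ref{fiber} and (\ref{rhs}). \qed

\section{Vanishing cycles and Calabi--Yau threefolds}\label{sec4}

\subsection{Projections}
Replace $A$ by a power, with exponent prime to $\chi$, such that $A$, $A\otimes\gamma$, and $A^k\otimes\gamma^{-1}$ are very ample. This does not change $M$, and the new $r$ is still prime to $\chi$. Choose sections $s_0,s_1,t$ of these three bundles. Where at most one of them vanishes, they define a morphism
\[
p:X\dashrightarrow S.
\]
It pulls $A$ back to $A$, and the cover $S'$ back to $X'$. Let $U\subset B$ be the set of cycles $Z$ such that
\begin{enumerate}
\item[(i)] $p$ is defined and smooth along the support $|Z|$;
\item[(ii)] only finitely many pairs of distinct points of $|Z|$ have the same image.
\end{enumerate}

For general sections, $U$ contains any given finite set of cycles. Indeed, the failure of (i) at a given point is a condition of codimension $2$ on the sections. So is the equality $p(x)=p(x')$ for given $x\neq x'$. We fix such sections from now on. The set $U$ is constructible, and we will see that it is open.

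\subsection{Affine bundles and critical loci}\label{secchart}
Where $p$ is smooth, $\Omega$ gives an isomorphism $T_{X/S}\simeq p^*K_S$. The total space of a torsor under $K_S$ carries such an isomorphism as well.

A \emph{chart} at $Z\in U$ consists of a holomorphic $K_S$-torsor $\varpi:Y\to S^\circ$ over a neighborhood of $p(|Z|)$, and an open embedding over $S$ of a neighborhood of $|Z|$ into $Y$ which respects these isomorphisms.

To construct charts, call a local section $\psi$ of $p^*K_S$ a \emph{vertical coordinate} if its derivative along the fibers is the given isomorphism. Vertical coordinates exist locally, and any two differ by a $2$-form on $S$. Let $E\subset|Z|$ be the finite set of points which share their image with another point of $|Z|$. Choose a germ $\psi_x$ of a vertical coordinate at each $x\in E$ such that
\begin{equation}\label{sep}
\psi_x(x)\neq\psi_{x'}(x')\quad\text{whenever }x\neq x'\text{ and }p(x)=p(x').
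\end{equation}
Cover $p(|Z|)$ by small open sets $S_i$, each point of $p(E)$ lying in the closure of only one. Choose vertical coordinates $\psi_i$ near $|Z|\cap p^{-1}(S_i)$ with the prescribed germs along $E$. Over the overlaps $p$ is injective on $|Z|$. So $\psi_i-\psi_j$ is pulled back from a $2$-form $\alpha_{ij}$ defined near $p(|Z|)$. The cocycle $\alpha=(\alpha_{ij})$ defines $Y$, and the $\psi_i$ define a local isomorphism to $Y$. By (\ref{sep}) it is injective on $|Z|$, and hence on a neighborhood.

Every germ of a chart arises in this way, as one sees by trivializing $Y$ locally. The cocycle depends affinely on the germs $\psi_x$.

We record a consequence of the negativity of $K_S$. Let $Z_1,Z_2\subset Y$ be compact curves. On a one-dimensional component of $Z_1\times_SZ_2$, the difference of the two points is a section of the pullback of $K_S$, and so vanishes. Thus
\begin{equation}\label{lift}
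\begin{gathered}
\varpi\text{ is generically injective on every compact curve in }Y,\\
\text{and a compact $1$-cycle in $Y$ is determined by its image.}
\end{gathered}
\end{equation}
In particular, all cycles near $Z$ lie in $U$. Being constructible and analytically open, $U$ is Zariski open. A chart at $Z$ is also a chart at all nearby cycles.

\begin{prop}\label{crit}
A chart at $Z$ determines a holomorphic function $w$ on a neighborhood $\CU\subset B_S$ of $p_*Z$, depending linearly on $\alpha$. Put $N=h_S^{-1}(\CU)$ and $f=w\circ h_S$. For small $\CU$ the following hold.
\begin{enumerate}
\item[(a)] There is a neighborhood $\CV\subset B$ of $Z$ such that $F\mapsto p_*F$ is an isomorphism of analytic spaces $h^{-1}(\CV)\simeq\Crit(f)$. The map $p_*:\CV\to\CU$ is a closed topological embedding, and $f$ vanishes on $\Crit(f)_{\mathrm{red}}$.
\item[(b)] The Hessian complex $[T_N\to\Omega_N]$ on $\Crit(f)$ is isomorphic to $\tau_{[1,2]}\RHom(\BF,\BF)[1]$. At each point this isomorphism is compatible with tangent vectors, obstruction classes, and Serre duality.
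\end{enumerate}
The same holds for $M'$, with the function $w\circ q\circ h_{S'}$.
\end{prop}

\begin{proof}
A coherent sheaf on $Y$ with compact support is the same as a sheaf $F$ on $S^\circ$ with compact support, together with local maps
\[
\theta_i:F\to F\otimes K_S,\qquad \theta_i-\theta_j=\alpha_{ij}\cdot\mathrm{id}.
\]
Let $F_1\subset F$ be the maximal destabilizing subsheaf on $S$. The $\theta_i$ induce a global map $F_1\to(F/F_1)\otimes K_S$, which vanishes for reasons of slope. So $F_1$ is a subsheaf on $Y$. It follows that a sheaf on $Y$ is stable if and only if its direct image is.

For stable $F$, the $\theta_i$ exist if and only if
\[
\alpha\cdot\mathrm{id}\in\Ext^1_S(F,F\otimes K_S)=T_F^*M_S
\]
vanishes. They are then unique, as $\Hom(F,F\otimes K_S)=0$. These $\Ext$ groups have constant dimension, so they commute with base change and the same holds in families. Hence stable sheaves on $Y$ are parametrized by the zero scheme of the holomorphic $1$-form $\alpha\cdot\mathrm{id}$.

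Represent $\alpha$ by a $\bar\partial$-closed $(2,1)$-form. This form is closed because $S$ is a surface. Its integral over the fibers of the universal curve is a closed current of type $(1,0)$. On a ball $\CU$ it equals $dw$, where $w$ is holomorphic and $w(p_*Z)=0$. The value of $\alpha\cdot\mathrm{id}$ on $v\in\Ext^1(F,F)$ is the pairing of $\alpha$ with $\operatorname{tr}(v)\in H^1_c(S^\circ,\CO)$. Locally $F$ is the cokernel of a square matrix $u$, and $\operatorname{tr}(v)$ is given by the polar part of
\[
\operatorname{tr}(u^{-1}\dot u)=(\det u)^{\boldsymbol\cdot}/\det u.
\]
This is the variation of the support of $F$. Therefore $\alpha\cdot\mathrm{id}=df$, up to a universal nonzero constant.

By (\ref{lift}), every sheaf on $Y$ lying over $p_*Z$ has support cycle $Z$. The space $\Crit(f)$ is proper over $\CU$. So after shrinking $\CU$, all the sheaves it parametrizes are supported in the given neighborhood of $|Z|$ in $X$. Also $f$ vanishes on $\Crit(f)_{\mathrm{red}}$, since it is locally constant there. Let $\CV$ consist of the cycles in that neighborhood whose image lies in $\CU$. Using (\ref{lift}) once more, we obtain (a).

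For (b), let $y_i$ be the fiber coordinates on $Y$. The maps $y_i-\theta_i$ glue to a resolution
\begin{equation}\label{res}
0\to\varpi^*(\varpi_*F\otimes K_S^{-1})\to\varpi^*\varpi_*F\to F\to0.
\end{equation}
It gives a triangle, valid in families,
\begin{equation}\label{tri}
\RHom_Y(F,F)\to\RHom_S(F,F)\xrightarrow{[\theta,-]}\RHom_S(F,F\otimes K_S)\xrightarrow{\ \partial\ }.
\end{equation}
After removing the scalars and their dual, the last two terms become $T_N$ and $\Omega_N$. The map between them is the obstruction to extending $\theta$ to first order, which is the derivative of $df$.

Consider a family on $Y$ over an Artinian base, and a small extension of the base. Its direct image extends since $N$ is nonsingular. This extends the first two terms of (\ref{res}), and the value of $df$ is the obstruction to extending the map between them. Its image under $\partial$ is thus the obstruction class of the cokernel in $\Ext^2_Y(F,F)$.

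Finally, the class of (\ref{res}) is the unit $F\to\varpi^!\varpi_*F$ of Grothendieck duality. So $\partial$ is Serre dual to the first map in (\ref{tri}), up to a universal nonzero constant. We absorb the constants into $w$. This proves (b).

For $M'$ we apply the same argument to the pullback of $Y$ to $S'$. The integral of $\pi^*\alpha$ over the universal curve gives $w\circ q$.
\end{proof}

\subsection{Comparison of vanishing cycles}
For a function $u$ on a manifold $N$, let $\phi_u$ be the perverse sheaf of vanishing cycles of $\BC[\dim N]$. We have not shown that $f$ represents the canonical d-critical structure of $M$. The next two results make this unnecessary. The first uses Kuo's vector field \cite{Kuo}.

\begin{lem}\label{transport}
Let $R\subset N$ be a closed analytic subspace with ideal $I$, and let $\Lambda\subset\BC^e$ be open. Suppose that for every $\lambda\in\Lambda$ the function $f_\lambda=u_0+\sum\lambda_iu_i$ vanishes on $R_{\mathrm{red}}$ and has Jacobian ideal $I$. Then near each $(x_0,\lambda_0)\in R\times\Lambda$ there is a homeomorphism of $N\times\Lambda$ over $\Lambda$ which fixes $R\times\Lambda$ pointwise and carries $(f_\lambda)$ to the constant family $f_{\lambda_0}$.
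\end{lem}

\begin{proof}
Each $u_i$ vanishes on $R_{\mathrm{red}}$, and $du_i\in I\Omega_N$. So $|du_i|\leq c|df_\lambda|$ near $(x_0,\lambda_0)$ for some constant $c$. Near each $x_1\in R$, the Bochnak--\L ojasiewicz inequality \cite{BL} gives a constant $c'$ with
\[
|u_i(x)|\leq c'|x-x_1|\,|du_i(x)|.
\]
In coordinates, let $v_i=-u_i\,\overline{df_\lambda}/|df_\lambda|^2$ off $R$, and $v_i=0$ on $R$. This vector field is smooth off $R$, and it is $O(|x-x_1|)$ near each $x_1\in R$. The field $\partial/\partial\lambda_i+v_i$ annihilates the function $f_\lambda(x)$.

Integrate these fields along the segments issuing from $\lambda_0$. By Gronwall's inequality, a trajectory starting off $R$ never meets $R$, and a trajectory starting near $x_1\in R$ stays near $x_1$. So the flow and its inverse are continuous.
\end{proof}

The vanishing cycle sheaf of such a family is therefore locally constant along $\Lambda$, and its formation commutes with restriction to $N\times\{\lambda\}$. This defines \emph{parallel transport} between the sheaves $\phi_{f_\lambda}$.

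We recall what we need about the canonical d-critical structure $s$; see \cite[Proposition 2.7 and Theorem 2.28]{J}, \cite[Theorem 6.6]{BBJ}, and \cite[Theorem 6.9]{BBDJS}. For a local embedding $M\subset N$ with ideal $I$, the structure $s$ is a function $u$ modulo $I^2$ which vanishes on $M_{\mathrm{red}}$. If $\dim N=\dim T_FM$, then $M=\Crit(u)$ near $F$. In that case $du$ computes the obstruction classes in $\Ext^2(F,F)=T_F^*M$, because the shifted symplectic form is the Serre pairing.

Whenever $u$ represents $s$ and $M=\Crit(u)$, there is an isomorphism $\iota_u:K^{\mathrm{vir}}\simeq K_N^{2}$. On the fiber $K^{\mathrm{vir}}|_F=\det(T_F^*M)^2$, it is multiplication by the discriminant of the Hessian of $u$ on $T_FN/T_FM$. Given an orientation, we have
\[
\phi_M=\phi_u\otimes Q_u,
\]
where $Q_u$ is the $\BZ/2$-torsor of square roots of $\iota_u$. These identifications are compatible with isomorphisms of pairs $(N,u)$ which are the identity on $M$.

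By Proposition \ref{crit}(b), the same pointwise formula for $f$ defines a holomorphic isomorphism $\iota_f:K^{\mathrm{vir}}\simeq K_N^2$. We obtain an orientation $o_f=(K_N,\iota_f)$ over $\CV$. It is Calabi--Yau by Lemma \ref{dim}.

\begin{prop}\label{compare}
For the orientation $o_f$ there is a canonical isomorphism $\phi_f\simeq\phi_M$ over $\CV$. It is compatible with parallel transport in affine families of charts.
\end{prop}

\begin{proof}
Fix a Hermitian metric on $N$. Call a local function $u$ \emph{close} to $f$ if it vanishes on $M_{\mathrm{red}}$ and, locally,
\[
du=(1+b)\,df
\]
for a holomorphic endomorphism $b$ of $\Omega_N$ with $\|b\|<1/\dim N$. Close functions form a convex set, and all of them have critical locus $M$.

Near each $F$, there is a close function representing $s$. Indeed, write $f=f_1(x)+\sum z_j^2$ in local coordinates, with $f_1$ vanishing to order at least $3$. Then $M\subset\{z=0\}$ is a minimal embedding. Let $I_1$ be its ideal, let $\mathfrak m$ be the maximal ideal at $F$, and let $u_1(x)$ represent $s$. Both $df_1$ and $du_1$ compute the obstruction class for the small extension
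\[
\CO/(\mathfrak mI_1+\mathfrak m^l)\to\CO/(I_1+\mathfrak m^l),\qquad l\gg0.
\]
Hence $du_1\equiv df_1$ modulo $\mathfrak mI_1$. The function $u=u_1+\sum z_j^2$ therefore satisfies $du=(1+b)df$ with $b(F)=0$.

Let $u$ be any close function representing $s$. At each point, $\iota_u/\iota_f$ is the determinant of $1+b$ on the image of the Hessian of $f$. It has positive real part, so its principal square root trivializes $Q_u$. Transport along the segment from $f$ to $u$ now gives a local isomorphism
\[
\phi_f\simeq\phi_u\simeq\phi_M.
\]

We show that it does not depend on $u$. Let $u_\lambda$ be the segment between two choices $u_0$ and $u_1$. The difference $u_1-u_0$ lies in $I^2$, and $I$ is the Jacobian ideal of each $u_\lambda$. So $u_1-u_0=-v_\lambda(u_\lambda)$ for holomorphic vector fields $v_\lambda\in I\cdot T_N$. Their flow is the identity on $M$ and carries $u_0$ to $u_\lambda$. By continuity it respects our trivializations of the torsors $Q_{u_\lambda}$. Hence the composite $\phi_{u_0}\simeq\phi_M\simeq\phi_{u_1}$ is induced by this flow, and so equals parallel transport. The triangle with vertices $f,u_0,u_1$ consists of close functions. By Lemma \ref{transport}, the two local isomorphisms agree.

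The local isomorphisms therefore glue. Near $F$ the result can be computed with $b(F)=0$, so it is independent of the metric. In an affine family $f_\lambda$, a function $u$ with $b(F)=0$ for $f_{\lambda_0}$ is close to $f_\lambda$ for all $\lambda$ near $\lambda_0$. Lemma \ref{transport} for the family spanned by $u$ and the $f_\lambda$ gives the last assertion.
\end{proof}

The same holds for $M'$. Being canonical, the isomorphism for $M'$ is $G$-equivariant and descends to $M_\gamma$.

\subsection{Changing the chart}
Finitely many charts at $Z$ lie in one affine family, obtained by interpolating the germs $\psi_x$. Its parameter space $\Lambda$ is defined by (\ref{sep}). This is a complement of hyperplanes, so it is connected. Over a relatively compact subset of $\Lambda$, the neighborhoods in Proposition \ref{crit} can be chosen uniformly. Along a path in $\Lambda$, we identify the orientations $o_{f_\lambda}$ by continuing a square root of $\iota_{f_\lambda}/\iota_{f_{\lambda_0}}$.

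\begin{lem}\label{square}
Near $h^{-1}(Z)$ this identification is independent of the path. The same holds for $M'$.
\end{lem}

\begin{proof}
Let $F\in h^{-1}(Z)$. The complex $\RHom_S(p_*F,p_*F)$ is the cohomology of a complex on $X\times_SX$ supported on $|Z|\times_S|Z|$. This set is the disjoint union of the diagonal and finitely many pairs $(x,x')$ of distinct points of $E$. The map $[\theta,-]$ in (\ref{tri}) is multiplication by the difference of the two points in $Y$, so it respects the resulting decomposition. Near the diagonal this difference depends only on $\Omega$, and not on the chart.

The summand at $(x,x')$ is $\Ext^1_S(F_x,F_{x'})$. Its dimension is the local intersection number $e(x,x')$ of the images of the two germs of $Z$. On this summand, $[\theta,-]$ has the single eigenvalue $\psi_{x'}(x')-\psi_x(x)$. As a function of $\lambda$, the discriminant of the Hessian is thus a constant multiple of
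\[
\prod_{(x,x')}\big(\psi_{x'}(x')-\psi_x(x)\big)^{e(x,x')}.
\]
The product runs over ordered pairs, and $e(x,x')=e(x',x)$. So it is the square of a polynomial in $\lambda$, up to sign.
\end{proof}

These identifications satisfy the cocycle condition, because three charts lie in one family. They are compatible with moving $Z$, because a path of charts at $Z$ is a path of charts at nearby cycles. So the orientations $o_f$ glue to a Calabi--Yau orientation of $M$ over $U$.

In the same way we obtain an orientation of $M_\gamma$ over $U$. We twist it by the pullback of $\varepsilon_S$. The result is still Calabi--Yau, because $\varepsilon_S$ comes from $B_{S'}$. These are the orientations of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{crit}, $F\mapsto p_*F$ is a morphism $h^{-1}(U)\to M_S$. By (L3) it pulls $\CL_\kappa$ back to $\CL_\kappa$. We fix such an identification, and an isomorphism $c_S$ as in Theorem \ref{model}.

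Given a chart, apply the vanishing cycle functor of $w$ to $c_S[\dim M_S]$. This functor commutes with proper direct images and with tensoring by local systems. By Propositions \ref{crit} and \ref{compare}, we obtain
\[
c_w:Rh_*(\phi_M\otimes\CL_\kappa)\xrightarrow{\ \simeq\ }Rh_{\gamma*}(\phi_{M_\gamma}\otimes\CL_\kappa)\quad\text{over }\CV.
\]

Now let $w_\lambda$ come from an affine family of charts, with $\lambda$ in a small ball $\Lambda_0$. Apply the vanishing cycle functor of the family to the pullback of $c_S$ to $\CU\times\Lambda_0$. By Lemma \ref{transport} and Proposition \ref{compare}, the result is a morphism between the pullbacks of the same two complexes to $\CV\times\Lambda_0$. Its restriction to $\CV\times\{\lambda\}$ is $c_{w_\lambda}$. Pullback along this projection is fully faithful, so $c_{w_\lambda}$ is locally constant in $\lambda$. Since $\Lambda$ is connected, any two charts at $Z$ give the same morphism near $Z$. Morphisms of perverse sheaves glue. Hence the two sides of (\ref{maineq}) have isomorphic perverse cohomology sheaves over $U$.

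It remains to see that each side is the direct sum of its shifted perverse cohomology sheaves. Let $\eta$ be the pullback to $h^{-1}(U)$ of a relatively ample class on $M_S$. The relative hard Lefschetz theorem holds for both sides of Theorem \ref{model}. The vanishing cycle functor is $t$-exact and commutes with cup product. So $\eta$ satisfies relative hard Lefschetz on both sides of (\ref{maineq}), this being a local condition on $U$. Deligne's criterion \cite{De} gives the splitting. \qed

\section{Global decompositions and Higgs bundles}

\subsection{Proof of Theorem \ref{global}(a)}
Both $M$ and $M_\gamma$ are nonsingular. Over an open set $U$ as in Theorem \ref{main}, the sheaf $\phi_M[-\dim M]$ is the sign local system comparing the orientation with $K_M$. It is trivial on the fibers of $h$, which are connected, so it is pulled back from $U$. Twisting (\ref{maineq}) by it gives
\begin{equation}\label{local}
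Rh_*\CL_\kappa[\dim M]\simeq Rh_{\gamma*}(\CL_\kappa\otimes\varepsilon_U)[\dim M_\gamma]\quad\text{over }U,
\end{equation}
for a sign local system $\varepsilon_U$ on $h_\gamma^{-1}(U)$.

Let $Z$ be a general point in the image of a component of $M_\gamma$. Then $Z$ is integral, its lift $Z'$ is unique up to $G$, and $h_\gamma^{-1}(Z)=\Pic^\chi(Z')$ is connected. By generic smoothness, $K_{M_\gamma}$ is trivial on this fiber. Hence so are $\varepsilon_U$ and $\CL_\kappa\otimes\varepsilon_U$. Over a Zariski neighborhood of $Z$, the latter is then the pullback of the lowest nonzero cohomology sheaf of (\ref{local}). It is therefore independent of $U$ there.

A local system on a nonsingular variety is determined by its restriction to a dense open subset. So the $\varepsilon_U$ are restrictions of one local system $\varepsilon$. By the decomposition theorem, the two complexes in Theorem \ref{global}(a) are sums of shifts of simple perverse sheaves. They are Zariski locally isomorphic, so each summand occurs in both with the same multiplicity. \qed

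\subsection{Higgs bundles}\label{secHiggs}
Let $D=K_C$, or let $D$ be effective with $\deg D>2g-2$. Let $X$ be the canonical bundle of the surface $\mathrm{Tot}(\CO_C(D))$, and let $A$ come from a line bundle of degree $1$ on $C$. Then $M$ is the moduli space of stable $D$-twisted $\mathrm{GL}_n$-Higgs bundles with $n=r$, times $\BA^1$ if $D=K_C$. Suppose that $m$ divides $n$. The hypotheses of Theorem \ref{global}(a) are standard properties of Hitchin fibrations; see \cite[Section 3.2]{MS1} for the last one.

Apply (L3) to the projection to $C$. A $K$-theory class on $S^1\times C$ is determined by its rank and first Chern class. So $\CL_\kappa$ is the pullback by the determinant of the local system on $\Pic(C)$ defined by $\kappa$.

We compute $\varepsilon$. Over a general $Z=\pi(Z')$, the top cohomology sheaves in Theorem \ref{global}(a) show that $\varepsilon$ is the ratio of the restrictions of $\CL_\kappa$ to $\Pic^\chi(Z)$ and $\Pic^\chi(Z')$. Take a loop of such curves, and lift it to a loop $z$ of smooth points on them. The sheaves
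\[
\CO_Z(ez),\qquad \pi_*\CO_{Z'}((e-\delta)z),\qquad \delta=\tfrac12n(n-n/m)\deg D,
\]
form loops in these two families for a suitable integer $e$. The direct images of $\CO_Z$ and $\CO_{Z'}$ on $C$ have constant determinant. By (L1) and (L2), the monodromy of $\varepsilon$ is $\kappa(z)^\delta$.

Thus $\varepsilon$ is trivial for even $\deg D$, and in particular for $D=K_C$. It is nontrivial when $m$ is even and both $n/m$ and $\deg D$ are odd. This agrees with the sign discussed at the end of \cite[Section 4]{MS1}.

To pass to $\mathrm{SL}_n$, put $J=\Pic^0(C)$. The $\mathrm{GL}_n$ moduli space is
\[
(\CM_{n,L}\times J)/\Gamma\times H^0(C,\CO_C(D)).
\]
The pullback of $\CL_\kappa$ to $\CM_{n,L}\times J$ is trivial, and $\Gamma$ acts on it through the Weil pairing with $\gamma^{\pm1}$. The sign is immaterial, since $\gamma$ and $\gamma^{-1}$ have the same fixed locus. Up to an affine factor in the base and a common shift, Theorem \ref{global}(a) reads
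\[
(Rh_*\BC)_\kappa\otimes H^*(J)\simeq(Rh_{\gamma*}\BC)_\kappa[-2d_\gamma]\otimes H^*(J).
\]
Comparing graded multiplicities of simple summands, we may cancel $H^*(J)$. For $D=K_C$ this is Theorem \ref{thmMS}.

\subsection{Proof of Theorem \ref{global}(b)}
Choose a surjection from the rank $2$ bundle onto $\CO_C(D)$, with $D$ effective of large even degree. As in \cite{KM}, this makes $X$ a torsor under the canonical bundle of the surface $\mathrm{Tot}(\CO_C(D))$. We use this surface in place of $S$. Its canonical bundle is pulled back from a line bundle of negative degree on $C$, so the proofs of Propositions \ref{crit} and \ref{compare} apply.

Here $Y=X$ is a single chart for all cycles, and $w$ is defined on the whole Hitchin base. We normalize it by $w(0)=0$. Then $w$ has weight $2$ under scaling of the Higgs field, so $f$ vanishes on its critical locus. The orientations are Calabi--Yau by the last paragraph of the proof of Lemma \ref{dim}, since the Hitchin fibration is equidimensional \cite{CL}. Section \ref{secHiggs} supplies the analog of $c_S$, which is also given by \cite[Theorem 3.2]{MS1}. Applying the vanishing cycle functor of $w$ proves (\ref{maineq}) over $B$. \qed

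\subsection{The general case}
In Section \ref{sec4} we varied the chart but kept the projection $p$ fixed. A global statement would require control of the signs by which the orientations of $M$ and $M_\gamma$ change along loops of projections. We have not computed these signs.

\begin{question}\label{Q}
Let $X$ be arbitrary, and let $M$ carry a Calabi--Yau orientation over all of $B$. Is there a Calabi--Yau orientation of $M_\gamma$ for which \textup{(\ref{maineq})} holds in $D^b_c(B)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AIK} A. Altman, A. Iarrobino, and S. Kleiman, {\em Irreducibility of the compactified Jacobian,} Real and complex singularities (Oslo, 1976), 1--12.

\bibitem{BFM} P. Baum, W. Fulton, and R. MacPherson, {\em Riemann--Roch and topological $K$-theory for singular varieties,} Acta Math. 143 (1979).

\bibitem{BBD} A. Beilinson, J. Bernstein, and P. Deligne, {\em Faisceaux pervers,} Ast\'erisque 100 (1982).

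\bibitem{BL} J. Bochnak and S. \L ojasiewicz, {\em A converse of the Kuiper--Kuo theorem,} Lecture Notes in Math. 192, Springer, 1971.

\bibitem{BBDJS} C. Brav, V. Bussi, D. Dupont, D. Joyce, and B. Szendr\H{o}i, {\em Symmetries and stabilization for sheaves of vanishing cycles,} J. Singul. 11 (2015).

\bibitem{BBJ} C. Brav, V. Bussi, and D. Joyce, {\em A Darboux theorem for derived schemes with shifted symplectic structure,} J. Amer. Math. Soc. 32 (2019).

\bibitem{BD} C. Brav and T. Dyckerhoff, {\em Relative Calabi--Yau structures II: shifted Lagrangians in the moduli of objects,} Selecta Math. 27 (2021).

\bibitem{dC} M. A. de Cataldo, {\em A support theorem for the Hitchin fibration: the case of $\mathrm{SL}_n$,} Compos. Math. 153 (2017).

\bibitem{CL} P.-H. Chaudouard and G. Laumon, {\em Un th\'eor\`eme du support pour la fibration de Hitchin,} Ann. Inst. Fourier 66 (2016).

\bibitem{Cl} H. Clemens, {\em Moduli schemes associated to $K$-trivial threefolds as gradient schemes,} J. Algebraic Geom. 14 (2005).

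\bibitem{DHKSV} B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann, and E. Vasserot, {\em Hecke operators on symplectic surfaces and $\chi$-independence,} arXiv:2607.01355.

\bibitem{De} P. Deligne, {\em Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales,} Publ. Math. IH\'ES 35 (1968).

\bibitem{Gi} V. Ginzburg, {\em The global nilpotent variety is Lagrangian,} Duke Math. J. 109 (2001).

\bibitem{GWZ} M. Groechenig, D. Wyss, and P. Ziegler, {\em Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration,} Invent. Math. 221 (2020).

\bibitem{HM} J. Harris and I. Morrison, {\em Moduli of curves,} Springer, 1998.

\bibitem{HT} T. Hausel and M. Thaddeus, {\em Mirror symmetry, Langlands duality, and the Hitchin system,} Invent. Math. 153 (2003).

\bibitem{HPL} V. Hoskins and S. Pepin Lehalleur, {\em Motivic mirror symmetry and $\chi$-independence for Higgs bundles in arbitrary characteristic,} arXiv:2205.15393.

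\bibitem{J} D. Joyce, {\em A classical model for derived critical loci,} J. Differential Geom. 101 (2015).

\bibitem{KK} T. Kinjo and N. Koseki, {\em Cohomological $\chi$-independence for Higgs bundles and Gopakumar--Vafa invariants,} arXiv:2112.10053.

\bibitem{KM} T. Kinjo and N. Masuda, {\em Global critical chart for local Calabi--Yau threefolds,} arXiv:2112.10052.

\bibitem{Kuo} T.-C. Kuo, {\em On $C^0$-sufficiency of jets of potential functions,} Topology 8 (1969).

\bibitem{La} G. Laumon, {\em Un analogue global du c\^one nilpotent,} Duke Math. J. 57 (1988).

\bibitem{LW} F. Loeser and D. Wyss, {\em Motivic integration on the Hitchin fibration,} arXiv:1912.11638.

\bibitem{MS1} D. Maulik and J. Shen, {\em Endoscopic decompositions and the Hausel--Thaddeus conjecture,} Forum Math. Pi 9 (2021); revised version, arXiv:2008.08520.

\bibitem{MS2} D. Maulik and J. Shen, {\em On the intersection cohomology of the moduli of $\mathrm{SL}_n$-Higgs bundles on a curve,} arXiv:2103.01285.

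\bibitem{MS3} D. Maulik and J. Shen, {\em Cohomological $\chi$-independence for moduli of one-dimensional sheaves and moduli of Higgs bundles,} Geom. Topol. 27 (2023).

\bibitem{MT} D. Maulik and Y. Toda, {\em Gopakumar--Vafa invariants via vanishing cycles,} Invent. Math. 213 (2018).

\bibitem{Ngo} B. C. Ng\^o, {\em Le lemme fondamental pour les alg\`ebres de Lie,} Publ. Math. IH\'ES 111 (2010).

\bibitem{OS} T. Oda and C. S. Seshadri, {\em Compactifications of the generalized Jacobian variety,} Trans. Amer. Math. Soc. 253 (1979).

\bibitem{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e, and G. Vezzosi, {\em Shifted symplectic structures,} Publ. Math. IH\'ES 117 (2013).

\bibitem{P} J. Pardon, {\em Universally counting curves in Calabi--Yau threefolds,} arXiv:2308.02948.

\bibitem{Toda} Y. Toda, {\em The Dolbeault geometric Langlands-type conjecture for smooth surfaces,} arXiv:2611.33778.

\bibitem{Yun} Z. Yun, {\em Towards a global Springer theory III: endoscopy and Langlands duality,} arXiv:0904.3372.

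\end{thebibliography}
\end{document}
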